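\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb, amsmath, amsfonts}
\newtheorem{Th}{Theorem}
\newtheorem{Lm}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oo}{{\bf 0}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\bf LOCAL PARTICLE NUMBERS IN CRITICAL CATALYTIC\\
BRANCHING RANDOM WALK VIA A MAXIMUM PRINCIPLE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1cm

\begin{abstract}
A short proof is given of Bulinskaya's three theorems on the number
of particles at a fixed site in a critical catalytic branching random
walk on $\Z^{d}$. They describe the mean of this number, the
probability that it is positive and its conditional limit law, for
every $d$ and every starting point. All three are deduced from one
scalar integro-differential equation. For $d\neq2$ the probability of
presence is found by a single application of the maximum principle in
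each direction, with no preliminary bounds. The only asymptotic
results quoted are the local limit theorem and Karamata's Tauberian
theorem. A constant in the statements for $d\geq5$ is corrected.

\vskip0,5cm {\it Keywords and phrases}: catalytic branching random
walk, critical regime, Yaglom type limit theorem, maximum principle,
Volterra equation.

\vskip0,5cm {\it AMS classification}: 60J80, 60F05.
\end{abstract}

\section{Introduction}

In a \emph{catalytic branching random walk} (CBRW) particles move
independently over $\Z^{d}$ and reproduce only at the origin. The
model goes back to Vatutin, Topchii and Yarovaya \cite{VTY}. In the
critical regime the number of particles at the origin was studied in
\cite{TV_DM} and \cite{VTY} for $d=1$, in \cite{B_2} for $d=2$, in
\cite{HVT} for $d=4$, and in \cite{B_LMJ} and \cite{TV} for other
dimensions and starting points. Bulinskaya \cite{B} extended these
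results to the number of particles at an arbitrary site.

The proof in \cite{B} constructs a Bellman-Harris process with six
types of particles. It uses tail asymptotics of hitting times with
taboo and three limit theorems of Vatutin, for $d=5$, $d=6$ and
$d\geq7$. For $d\leq5$ it then adapts, dimension by dimension, the
earlier proofs for the origin. Here we prove the same theorems
directly. We need neither an auxiliary branching process nor any of
the earlier results on particles at the origin.

The main step is the following. The probability of presence $q$
satisfies an equation $Dq+h(q)=bg_{y}$, where the operator $D$ obeys
a maximum principle, $h(q)\sim\sigma^{2}q^{2}/2$ and the right-hand
side is negligible. Let $w$ be the expected order of $q$. At a time
when $q/(w\ln^{\eps}t)$ attains its running maximum, the equation
gives an upper bound for $q/w$. If $\eps<0$, the factor $\ln^{\eps}t$
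carries this bound over to all large times. Running minima and
$\eps>0$ give the matching lower bound. The dimension enters only
through the computation of $D(w\ln^{\eps}t)$.

The closest earlier argument is that of Hu, Vatutin and Topchii
\cite{HVT} for the origin of $\Z^{4}$. The idea of inspecting the
equation at record times is theirs, and the case $d=4$ of our Lemma
\ref{L:test} is essentially their Lemma 2.4. They first obtain rough
lower and upper bounds and then study the records of an additive
second order term. The multiplicative factor $\ln^{\eps}t$ removes
these stages and works for every $d\neq2$. Comparison arguments for
operators like $D$ are also familiar from fractional differential
equations, see, e.g., \cite{VZ}. Several other ingredients are known.
Monotonicity of the mean is obtained by symmetrization, as in \cite{B}
and \cite{Y}. Laplace transforms and renewal equations are the usual
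tools for the mean (see \cite{B_Sub} and \cite{DR}). The integral
equation \eqref{duhamel} and the appearance of a Riccati equation in
the limit theorem can be found in \cite{B}. Our treatment of $d=2$ is
close to \cite{B_2} and \cite{B_Sub}. All of these ingredients are
proved below in the form needed.

Section 2 contains the model and the three theorems. In Section 3 we
derive the basic equation and prove Theorem \ref{T:m}. The comparison
functions are studied in Section 4, and Theorems \ref{T:q} and
\ref{T:lim} are proved in Section 5.

\section{Main results}

Let $A=(a(v-u))_{u,v\in\Z^{d}}$ generate an irreducible random walk in
continuous time, where
$$a(v)=a(-v)\geq0\;\;(v\neq\oo),\qquad
a:=-a(\oo)=\sum\nolimits_{v\neq\oo}a(v),\qquad
\sum\nolimits_{v}\|v\|^{2}a(v)<\infty.$$
Away from the origin a particle follows this walk. At the origin it
waits for an exponential time of mean 1. Then, with probability
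$\alpha\in(0,1)$, it is replaced by a random number of particles placed
at $\oo$, this number having generating function $f$. Otherwise it
jumps, choosing $v\neq\oo$ with probability $a(v)/a$. Particles evolve
independently. Let $h_{d}$ be the probability that the walk, having
left the origin, never returns. We assume \emph{criticality}:
\begin{equation}\label{crit}
\alpha f'(1)+(1-\alpha)(1-h_{d})=1,\qquad
\sigma^{2}:=\alpha f''(1)<\infty.
\end{equation}
For $d\neq2$ the formulae below presuppose $\sigma^{2}>0$. This is
automatic for $d\geq3$ and excludes only $f(s)\equiv s$ for $d=1$.

Let $\mu(t;y)$ be the number of particles at $y$ at time $t$. The index
$x$ indicates that the process starts from one particle at $x$. For
$s\in[0,1]$ put
$$m(t;x,y):={\sf E}_{x}\mu(t;y),\qquad
q(s,t;x,y):=1-{\sf E}_{x}s^{\mu(t;y)},\qquad
q(t;x,y):={\sf P}_{x}(\mu(t;y)>0),$$
so that $q(t;x,y)=q(0,t;x,y)$. Let $p(t;x,y)$ be the transition
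probabilities of the walk generated by $A$. By symmetry and the
Cauchy-Schwarz inequality, $p(t;x,y)\leq p(t):=p(t;\oo,\oo)$. The local
limit theorem (see, e.g., \cite{HVT}, Lemma 2.1, or \cite{TV}) states
that
\begin{equation}\label{llt}
p(t)\sim\gamma_{d}\,t^{-d/2},\quad t\to\infty,\qquad
\gamma_{d}:=\Big((2\pi)^{d}\det\sum\nolimits_{v}a(v)\,vv^{\sf T}\Big)^{-1/2}.
\end{equation}
Set $G_{0}(x,y):=\int_{0}^{\infty}p(t;x,y)\,dt$ and
$G_{0}:=G_{0}(\oo,\oo)$. The probability $\psi(x)$ that the walk started
at $x$ visits $\oo$ equals $1$ for $d\leq2$ and $G_{0}(x,\oo)/G_{0}$ for
$d\geq3$. Define
$$b:=\frac{1-\alpha}{a},\qquad \chi(\oo):=1,\qquad
\chi(y):=b\,\psi(y)\;\;(y\neq\oo),$$
$$m_{d}:=1-b+\frac{b}{G_{0}^{2}}\int_{0}^{\infty}t\,p(t)\,dt
\quad(d\geq5),$$
$$c_{1}:=\frac{\gamma_{1}}{b},\quad c_{2}:=\frac{\gamma_{2}}{b},\quad
c_{3}:=\frac{G_{0}^{2}}{2\pi\gamma_{3}b},\quad
c_{4}:=\frac{G_{0}^{2}}{\gamma_{4}b},\quad
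c_{d}:=\frac{1}{m_{d}}\;\;(d\geq5).$$
Finally, let $h(z):=\alpha(f(1-z)-1+f'(1)z)$, $z\in[0,1]$. For $d=2$,
where $f'(1)=1$, put
$$J(s;y):=\int_{0}^{\infty}h(q(s,u;\oo,y))\,du.$$

\begin{Th}\label{T:m}
For all $x,y\in\Z^{d}$, as $t\to\infty$,
$$m(t;x,y)\sim c_{d}\,\psi(x)\chi(y)\times
\begin{cases}
t^{-1/2},&d=1,3,\\
t^{-1},&d=2,\\
(\ln t)^{-1},&d=4,\\
1,&d\geq5.
\end{cases}$$
\end{Th}

\begin{Th}\label{T:q}
For all $x,y\in\Z^{d}$, as $t\to\infty$,
\begin{align*}
q(t;x,y)&\sim\frac{2\psi(x)}{\sigma^{2}c_{d}\sqrt{t}\,\ln t},&&d=1,3,\\
q(t;x,y)&\sim\frac{c_{2}(\chi(y)-J(0;y))}{t},&&d=2,\\
q(t;x,y)&\sim\frac{3\psi(x)\ln t}{\sigma^{2}c_{4}\,t},&&d=4,\\
q(t;x,y)&\sim\frac{2\psi(x)}{\sigma^{2}c_{d}\,t},&&d\geq5.
\end{align*}
Moreover, if $d=2$, then $J(s;y)<(1-s)\chi(y)$ for every $s\in[0,1)$.
\end{Th}

\begin{Th}\label{T:lim}
Let $x,y\in\Z^{d}$. If $d\neq2$ and $\lambda\geq0$, then
\begin{multline*}
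\lim_{t\to\infty}{\sf E}_{x}\left(\left.\exp\left\{
-\frac{\lambda\,\mu(t;y)}{{\sf E}_{x}(\mu(t;y)\,|\,\mu(t;y)>0)}\right\}
\right|\mu(t;y)>0\right)\\
=\begin{cases}
\dfrac{1}{1+\lambda},&d=1,3\text{ or }d\geq5,\\[3mm]
\dfrac13+\dfrac23\cdot\dfrac{2}{2+3\lambda},&d=4.
\end{cases}
\end{multline*}
If $d=2$ and $s\in[0,1]$, then
$$\lim_{t\to\infty}{\sf E}_{x}\left(\left.s^{\mu(t;y)}\right|\mu(t;y)>0\right)
=\frac{s\chi(y)-J(0;y)+J(s;y)}{\chi(y)-J(0;y)}.$$
\end{Th}

On substituting $\psi$, $\chi$ and $c_{d}$ one obtains Theorems 1--3 of
\cite{B}, with two corrections. First, the strict inequality for $J$ is
stated there for $s=1$ as well, when both sides vanish. Second, the
definition of $m_{d}$ in the arXiv text of \cite{B} has a factor 2 in
front of the integral. The proof of Lemma \ref{L:asymp} shows that this
factor must be omitted. As a check, take $b=1$ and $d\geq5$. The mean
semigroup is then self-adjoint in $l_{2}(\Z^{d})$ and has the positive
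invariant vector $\psi$, so the limit of $m(t;\oo,\oo)$ is the reciprocal
of $\sum_{x}\psi(x)^{2}=G_{0}^{-2}\int_{0}^{\infty}tp(t)\,dt$.

\section{Proof of Theorem \ref{T:m}}

From now on $c:=c_{d}$ and $B:=\sigma^{2}/2$. The letter $C$ denotes
positive constants which may depend on $x$, $y$ and other fixed
parameters, but not on time or on $s$. We write
$\varphi_{1}*\varphi_{2}(t):=\int_{0}^{t}\varphi_{1}(t-u)\varphi_{2}(u)\,du$
and $\widehat{\varphi}(\lambda):=\int_{0}^{\infty}e^{-\lambda t}\varphi(t)\,dt$.
Since $h(0)=h'(0)=0$ and $h''(z)=\alpha f''(1-z)$, we have
\begin{equation}\label{h}
0\leq h(z)\leq Bz^{2},\qquad h(z)=(B+o(1))z^{2},\quad z\to0,
\end{equation}
and $h$ is strictly increasing if $B>0$.

Let $A^{\circ}$ be the restriction of $A$ to $\Z^{d}\setminus\{\oo\}$.
The entries $p^{\circ}(t;x,y)$ of $e^{tA^{\circ}}$ are the transition
probabilities of the walk killed at the origin. Put
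$p^{\circ}(t;x,\oo):=0$, $g_{\oo}:=0$ and
$$g_{x}(t):=\sum_{z\neq\oo}p^{\circ}(t;x,z)a(z)\;\;(x\neq\oo),\qquad
k(t):=b\sum_{x\neq\oo}a(x)g_{x}(t).$$
For $x\neq\oo$ the function $g_{x}$ is the density of the time of the
first visit to $\oo$, and its integral is $\psi(x)$. By \eqref{crit},
$$K:=\int_{0}^{\infty}k(u)\,du=(1-\alpha)(1-h_{d})=1-\alpha f'(1).$$
For $\varphi\in C^{1}[0,\infty)$ define
$$D\varphi:=\varphi'+K\varphi-k*\varphi.$$

There is no branching before the first visit to the origin. Hence, for
$x\neq\oo$,
\begin{align}
q(s,t;x,y)&=(1-s)p^{\circ}(t;x,y)+g_{x}*q(s,\cdot\,;\oo,y)(t),\label{hit_q}\\
m(t;x,y)&=p^{\circ}(t;x,y)+g_{x}*m(\cdot\,;\oo,y)(t).\label{hit_m}
\end{align}
The backward Kolmogorov equation for $Q(t):=q(s,t;\oo,y)$ reads
$$Q'(t)=-Q(t)+\alpha\big(1-f(1-Q(t))\big)+b\sum\nolimits_{x\neq\oo}a(x)q(s,t;x,y).$$
Insert \eqref{hit_q} and note that
$\sum_{x\neq\oo}a(x)p^{\circ}(t;x,y)=g_{y}(t)$ by symmetry. This gives the
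basic equation
\begin{equation}\label{basic}
DQ+h(Q)=(1-s)\,b\,g_{y},\qquad Q(0)=(1-s)\mathbb{I}(y=\oo).
\end{equation}
The means are bounded on finite time intervals and solve the linear
backward equation. Thus $m(t;x,y)$ is an entry of $e^{tM}$, where $M$
agrees with $A$ outside the row $\oo$, while $M(\oo,\oo)=-K$ and
$M(\oo,z)=ba(z)$ for $z\neq\oo$. Inserting \eqref{hit_m} in the same way,
we get $Dm(\cdot\,;\oo,y)=bg_{y}$. In particular, $m(t):=m(t;\oo,\oo)$
satisfies
\begin{equation}\label{Dm}
Dm=0,\qquad m(0)=1.
\end{equation}
It follows that, for continuous $\phi$, the function $\varphi(0)m+m*\phi$
solves $D\varphi=\phi$. It is the only solution with the given initial
value, by Gronwall's inequality. Consequently,
\begin{equation}\label{m0y}
m(\cdot\,;\oo,y)=b\,g_{y}*m,\qquad y\neq\oo,
\end{equation}
and
\begin{equation}\label{duhamel}
q(s,t;x,y)=(1-s)m(t;x,y)-\int_{0}^{t}m(t-u;x,\oo)\,h(q(s,u;\oo,y))\,du.
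\end{equation}
Indeed, for $x=\oo$ formula \eqref{duhamel} follows from \eqref{basic},
and \eqref{hit_q}, \eqref{hit_m} extend it to $x\neq\oo$.

\begin{Lm}\label{L:mon}
The functions $m$ and $k$ are positive and non-increasing, and
$k\leq ba^{2}p$. For $x\neq\oo$, $y\in\Z^{d}$ and $t\geq0$ one has
$g_{x}(t)+p^{\circ}(t;x,y)\leq Ck(t)$.
\end{Lm}
{\sc Proof. }Clearly $m(t)\geq e^{-t}$. Integration of \eqref{Dm} gives
$m+\overline{K}*m=1$ with $\overline{K}(t):=\int_{t}^{\infty}k(u)\,du$, so
$m\leq1$. The bound for $k$ follows from $p^{\circ}(t;x,z)\leq p(t)$.

The operator $M$ is bounded and self-adjoint in the $l_{2}$ space with
weight $1/b$ at $\oo$ and weight $1$ elsewhere, and
$m(t)=b\langle e_{\oo},e^{tM}e_{\oo}\rangle$ there, $e_{\oo}$ being the
indicator of $\oo$. Hence $m''(t)=b\|Me^{tM/2}e_{\oo}\|^{2}\geq0$.
Likewise $k(t)=b\langle{\bf a},e^{tA^{\circ}}{\bf a}\rangle$, with
${\bf a}:=(a(z))_{z\neq\oo}$, is convex. A bounded convex function on
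$[0,\infty)$ is non-increasing. Finally, by the semigroup property,
\begin{align*}
k(t)&\geq k(t+1)=b\sum\nolimits_{z\neq\oo}g_{z}(1)g_{z}(t),\\
k(t)&\geq k(t+2)=b\sum\nolimits_{z,v\neq\oo}g_{z}(1)p^{\circ}(t;z,v)g_{v}(1),
\end{align*}
and $g_{z}(t)>0$ for $z\neq\oo$, $t>0$ by irreducibility. It remains to
keep one term of each sum. $\square$

\medskip
We use Karamata's theorem in the following form (\cite{BGT}, Theorems
1.7.1 and 1.7.2). Let $\varphi\geq0$ be bounded and non-increasing, let
$L$ be slowly varying, $\beta>0$ and $j\in\{0,1,2\}$. Then
\begin{multline}\label{karamata}
\int_{0}^{\infty}e^{-\lambda t}t^{j}\varphi(t)\,dt\sim
\lambda^{-\beta}L(1/\lambda),\quad\lambda\to0+,\\
\text{implies}\qquad
\varphi(t)\sim\frac{t^{\beta-j-1}L(t)}{\Gamma(\beta)},\quad t\to\infty.
\end{multline}
(For $j>0$ substitute $v=u^{j+1}$ in $\int_{0}^{t}u^{j}\varphi(u)\,du$
before applying the monotone density theorem.)

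\begin{Lm}\label{L:asymp}
As $t\to\infty$,
\begin{align*}
m(t)&\sim c\,t^{-1/2},&k(t)&\sim(2\pi c)^{-1}t^{-3/2},&&d=1,3,\\
m(t)&\sim c\,t^{-1},&k(t)&\sim(c\,t\ln^{2}t)^{-1},&&d=2,\\
m(t)&\sim c\,(\ln t)^{-1},&k(t)&\sim(c\,t^{2})^{-1},&&d=4,\\
m(t)&\to c,&k(t)&=O(t^{-5/2}),&&d\geq5.
\end{align*}
For $d\geq5$ one also has $1+\int_{0}^{\infty}uk(u)\,du=1/c$.
\end{Lm}
{\sc Proof. }By \eqref{Dm}, $\widehat{m}=1/\Phi$, where
$\Phi(\lambda):=\lambda+K-\widehat{k}(\lambda)$. The first visit
decomposition for the walk without branching gives $p'=-ap+b^{-1}k*p$.
Thus $\widehat{k}(\lambda)=b(\lambda+a-1/G(\lambda))$ with
$G:=\widehat{p}$, and
$$\Phi(0+)=0,\qquad \Phi'=1-b-\frac{bG'}{G^{2}},\qquad
\Phi''=-\frac{bG''}{G^{2}}+\frac{2b(G')^{2}}{G^{3}}.$$
By \eqref{llt}, as $\lambda\to0+$, the integral
$(-1)^{j}G^{(j)}(\lambda)=\int_{0}^{\infty}e^{-\lambda t}t^{j}p(t)\,dt$ is
equivalent to $\gamma_{d}\Gamma(j+1-d/2)\lambda^{d/2-j-1}$ if $j+1>d/2$ and
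to $\gamma_{d}\ln(1/\lambda)$ if $j+1=d/2$. It has a finite limit if
$j+1<d/2$. Substituting this into $\Phi'$ and $\Phi''$, and integrating
$\Phi'$, we find
\begin{align*}
\Phi(\lambda)&\sim\frac{\sqrt{\lambda}}{c\sqrt{\pi}},&
\Phi'(\lambda)&\sim\frac{1}{2c\sqrt{\pi\lambda}},&&d=1,3,\\
\Phi(\lambda)&\sim\frac{1}{c\ln(1/\lambda)},&
\Phi'(\lambda)&\sim\frac{1}{c\lambda\ln^{2}(1/\lambda)},&&d=2,\\
\Phi(\lambda)&\sim\frac{\lambda\ln(1/\lambda)}{c},&
-\Phi''(\lambda)&\sim\frac{1}{c\lambda},&&d=4,\\
\Phi(\lambda)&\sim m_{d}\lambda,&\Phi'(\lambda)&\to m_{d},&&d\geq5.
\end{align*}
The Laplace transforms of $m(t)$, $tm(t)$, $tk(t)$ and $t^{2}k(t)$ are
$1/\Phi$, $\Phi'/\Phi^{2}$, $\Phi'-1$ and $-\Phi''$. Apply
\eqref{karamata} to $m$, with $j=1$ for $d=2$ and $j=0$ otherwise. Apply it
to $k$, with $j=1$ for $d\leq3$ and $j=2$ for $d=4$. For $d\geq5$ use
$k\leq ba^{2}p$ and $\Phi'(0+)=m_{d}=1/c$. $\square$

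\begin{Lm}\label{L:conv}
Let $\varphi\geq0$ be continuous and $\varphi(t)\sim Ct^{-\beta}\ln^{r}t$,
where either $0\leq\beta<1$, or $\beta=1$ and $r\geq0$. Then for
$x\neq\oo$, as $t\to\infty$,
$$p^{\circ}(t;x,y)=o(\varphi(t)),\qquad g_{x}*\varphi(t)\sim\psi(x)\varphi(t).$$
\end{Lm}
{\sc Proof. }In every dimension $k(t)=o(1/(t\ln t))$, so the first claim
follows from Lemma \ref{L:mon}. By dominated convergence,
$\int_{0}^{t/2}g_{x}(u)\varphi(t-u)\,du\sim\psi(x)\varphi(t)$. The rest of
the convolution is at most $Ck(t/2)\int_{0}^{t}\varphi(u)\,du$. This is
$o(\varphi(t))$ because $\int_{0}^{t}\varphi(u)\,du=O(t\varphi(t)\ln t)$.
$\square$

\medskip\noindent
{\sc Proof of Theorem \ref{T:m}. }Lemma \ref{L:conv}, applied first to
\eqref{m0y} and then to \eqref{hit_m}, yields
\begin{equation}\label{mxy}
m(t;x,y)\sim\psi(x)\chi(y)m(t),\qquad t\to\infty.
\end{equation}
Lemma \ref{L:asymp} completes the proof. $\square$

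\section{Auxiliary comparison functions}

In this section $d\neq2$. Put $\ell(t):=\ln(t+e)$ and, for $|\eps|<1$,
\begin{align*}
w(t)&:=\frac{m(t)}{c\,\ell(t)},&\nu(\eps)&:=1-\eps,&&d=1,3,\\
w(t)&:=\frac{\ell(t)}{t+e},&\nu(\eps)&:=\frac{3+\eps}{2+\eps},&&d=4,\\
w(t)&:=\frac{1}{t+e},&\nu(\eps)&:=1,&&d\geq5.
\end{align*}
The comparison functions are $w_{\eps}:=w\,\ell^{\eps}$. They are positive
and continuously differentiable on $[0,\infty)$.

\begin{Lm}\label{L:test}
For fixed $\eps\in(-1,1)$, as $t\to\infty$,
$$Dw_{\eps}(t)\sim-\frac{\nu(\eps)}{c}\,w(t)w_{\eps}(t),\qquad
k(t-1)=o(w(t)w_{\eps}(t)).$$
\end{Lm}
{\sc Proof. }The second relation is immediate from Lemma \ref{L:asymp}.

Let $d=1$ or $d=3$, and write $cw_{\eps}=m\rho$ with
$\rho:=\ell^{\eps-1}$. Since $Dm=0$,
$$D(m\rho)(t)=m(t)\rho'(t)+\int_{0}^{t}(\rho(t)-\rho(u))\,m(u)k(t-u)\,du.$$
After the substitution $u=tz$ this becomes
$$\frac{D(m\rho)(t)}{\rho'(t)}=m(t)+\int_{0}^{1}
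\left(\int_{z}^{1}\frac{\rho'(tv)}{\rho'(t)}\,dv\right)
t^{2}m(tz)k(t(1-z))\,dz.$$
The ratio $\rho'(tv)/\rho'(t)$ tends to $1/v$. It is at most
$v^{-1}(1+\ln(1/v))^{3}$, because $tv+e\geq v(t+e)$. By Lemma
\ref{L:asymp}, the factor $t^{2}m(tz)k(t(1-z))$ tends to
$(2\pi)^{-1}z^{-1/2}(1-z)^{-3/2}$ and is bounded by a constant multiple of
this limit. Dominated convergence and integration by parts give
$$\frac{D(m\rho)(t)}{\rho'(t)}\to\frac{1}{2\pi}\int_{0}^{1}
\frac{\ln(1/z)\,dz}{z^{1/2}(1-z)^{3/2}}
=\frac{1}{\pi}\int_{0}^{1}\frac{dz}{\sqrt{z(1-z)}}=1.$$
It remains to note that
$\rho'(t)\sim-(1-\eps)t^{-1}\ell(t)^{\eps-2}\sim-(1-\eps)w(t)w_{\eps}(t)$.

Let $d\geq4$. Then $v(t):=w_{\eps}(t)=\ell(t)^{r}/(t+e)$, where $r=1+\eps$
for $d=4$ and $r=\eps$ for $d\geq5$. We have $v'(t)\sim-v(t)/t$ and
$v(t)-v(t-u)=uv'(t)+O(u^{2}v(t)/t^{2})$ uniformly in $u\leq t/2$. Splitting
the convolution in $Dv$ at $t/2$, we obtain
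\begin{align*}
Dv(t)={}&v'(t)\left(1+\int_{0}^{t/2}uk(u)\,du\right)
-\int_{0}^{t/2}v(u)k(t-u)\,du\\
&+v(t)\,O\left(\frac{1}{t^{2}}\int_{0}^{t/2}u^{2}k(u)\,du
+\int_{t/2}^{\infty}k(u)\,du\right).
\end{align*}
For $d\geq5$ the first term is equivalent to $-v(t)/(ct)$ and the other two
are $O(t^{-5/2}\ell(t)^{r+1})$, which proves the claim. For $d=4$ the first
term is equivalent to $-\ell(t)^{r+1}/(ct^{2})$ and the third is
$O(\ell(t)^{r}/t^{2})$. In the second,
$k(t-u)=(ct^{2})^{-1}(1+o(1)+O(u/t))$ uniformly, and
$$\int_{0}^{t/2}v(u)\,du\sim\frac{\ell(t)^{r+1}}{r+1},\qquad
\frac1t\int_{0}^{t/2}uv(u)\,du=O(\ell(t)^{r}).$$
Hence $Dv(t)\sim-(1+1/(r+1))\,\ell(t)^{r+1}/(ct^{2})$, as required.
$\square$

\section{Proofs of Theorems \ref{T:q} and \ref{T:lim}}

{\sc Proof of Theorem \ref{T:q} for $d\neq2$. }Write $q(t):=q(t;\oo,y)$ and
$\nu:=\nu(0)$, so that $\nu=3/2$ for $d=4$ and $\nu=1$ otherwise. The
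function $q$ is positive for $t>0$. By \eqref{basic} and Lemmas \ref{L:mon}
and \ref{L:test},
\begin{equation}\label{eq_q}
Dq+h(q)=bg_{y},\qquad 0\leq bg_{y}(t)=o(w(t)^{2}).
\end{equation}
The maximum principle we need is this: if $\varphi\leq0$ on $[0,\tau]$,
$\tau>0$ and $\varphi(\tau)=0$, then
$D\varphi(\tau)=\varphi'(\tau)-k*\varphi(\tau)\geq0$.

\emph{Upper bound.} Fix $\eps\in(-1,0)$. Let $\tau=\tau(t)$ be the last point
of $[0,t]$ at which $q/w_{\eps}$ attains its maximum $\Lambda$ over $[0,t]$.
Then $\tau(t)$ is non-decreasing and
\begin{equation}\label{transfer}
\frac{q(t)}{w(t)}\leq\left(\frac{\ell(t)}{\ell(\tau)}\right)^{\eps}
\frac{q(\tau)}{w(\tau)}\leq\frac{q(\tau)}{w(\tau)}.
\end{equation}
If $\tau(t)$ is bounded, the first inequality shows that $q/w\to0$.
Otherwise $\tau\to\infty$. The maximum principle for
$\varphi=q-\Lambda w_{\eps}$ and Lemma \ref{L:test} give
$$Dq(\tau)\geq\Lambda Dw_{\eps}(\tau)
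=-\big(\nu(\eps)/c+o(1)\big)w(\tau)q(\tau).$$
Together with \eqref{eq_q} this yields
$$h(q(\tau))\leq\big(\nu(\eps)/c+o(1)\big)w(\tau)q(\tau)+o(w(\tau)^{2}).$$
The right-hand side tends to zero, so $q(\tau)\to0$ and
$h(q(\tau))\sim Bq(\tau)^{2}$. Dividing by $w(\tau)^{2}$, we see that
$\limsup q(\tau)/w(\tau)\leq\nu(\eps)/(Bc)$. By \eqref{transfer}, in either
case $\limsup q(t)/w(t)\leq\nu(\eps)/(Bc)$.

\emph{Lower bound.} Fix $\eps\in(0,1)$. Let $\tau=\tau(t)$ be the last point
of $[1,t]$ at which $q/w_{\eps}$ attains its minimum $\Lambda>0$ over
$[1,t]$. Both inequalities in \eqref{transfer} are now reversed. If
$\tau(t)$ is bounded, then $q/w\to\infty$. Otherwise $\tau\to\infty$. The
function $\varphi=\Lambda w_{\eps}-q$ vanishes at $\tau$, is non-positive on
$[1,\tau]$ and is at most $C\Lambda$ on $[0,1]$. Therefore
$D\varphi(\tau)\geq-C\Lambda k(\tau-1)$. By \eqref{h}, \eqref{eq_q} and
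Lemma \ref{L:test},
\begin{align*}
Bq(\tau)^{2}\geq h(q(\tau))\geq-Dq(\tau)
&\geq-\Lambda\big(Dw_{\eps}(\tau)+Ck(\tau-1)\big)\\
&=\big(\nu(\eps)/c+o(1)\big)w(\tau)q(\tau).
\end{align*}
Thus in either case $\liminf q(t)/w(t)\geq\nu(\eps)/(Bc)$.

Letting $\eps\to0$ in both bounds, we get $q\sim\nu w/(Bc)$. By
\eqref{hit_q} and Lemma \ref{L:conv}, for every $x$,
\begin{equation}\label{qxy}
q(t;x,y)\sim\frac{\nu\,\psi(x)}{Bc}\,w(t),\qquad t\to\infty.
\end{equation}
This is the assertion of Theorem \ref{T:q} for $d\neq2$. $\square$

\medskip
The remaining statements follow from one estimate, valid in every
dimension. Put
$$V(t):=\int_{0}^{t}m(u)^{2}\,du,\qquad \theta:=(1-s)\chi(y),\qquad
R(s,t):=\theta-\int_{0}^{t}h(q(s,u;\oo,y))\,du.$$
By Lemma \ref{L:asymp}, $V(\infty)<\infty$ for $d=2$, while
$V(t)\sim c^{2}\ln t$ for $d=1,3$ and $V(t)\sim tm(t)^{2}$ for $d\geq4$.
Relation \eqref{mxy} and continuity give $m(u;x,y)\leq Cm(u)$ for all
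$u\geq0$. Hence, by \eqref{duhamel} and \eqref{h},
\begin{equation}\label{apriori}
q(s,u;\oo,y)\leq C\theta m(u),\qquad h(q(s,u;\oo,y))\leq C\theta^{2}m(u)^{2}.
\end{equation}

\begin{Lm}\label{L:lin}
For any $x,y\in\Z^{d}$ there is a bounded function $\delta(t)$, tending to
zero as $t\to\infty$, such that for all $s\in[0,1]$ and $t>0$
$$\left|\frac{q(s,t;x,y)}{m(t)}-\psi(x)R(s,t)\right|
\leq\delta(t)\,\theta\,(1+\theta V(t)).$$
\end{Lm}
{\sc Proof. }By \eqref{duhamel} and \eqref{apriori},
$$|q(s,t;x,y)-\psi(x)m(t)R(s,t)|\leq
(1-s)|m(t;x,y)-\psi(x)\chi(y)m(t)|+C\theta^{2}I(t),$$
where
$$I(t):=\int_{0}^{t}|m(t-u;x,\oo)-\psi(x)m(t)|\,m(u)^{2}\,du\leq CV(t).$$
In view of \eqref{mxy}, it suffices to show that $I(t)=o(m(t)V(t))$. Let
$-\beta$ be the index of regular variation of $m$, and split the integral at
$u=\eta t$, where $0<\eta<1$. Using \eqref{mxy} on $[0,\eta t]$ and the
monotonicity of $m$ on $[\eta t,t]$, we get
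$$I(t)\leq\big((1-\eta)^{-\beta}-1+o(1)\big)m(t)V(t)
+Cm(\eta t)^{2}\int_{0}^{(1-\eta)t}m(u)\,du,$$
with $C$ independent of $\eta$. The last term is $O(t^{-1/2})$ for $d=1,3$ and
$O(t^{-2}\ln t)$ for $d=2$. In these cases it is $o(m(t)V(t))$, and we let
$\eta\to0$. For $d\geq4$ we have $\beta=0$, the last term is equivalent to
$C(1-\eta)m(t)V(t)$, and we let $\eta\to1$. $\square$

\medskip\noindent
{\sc Proof of Theorems \ref{T:q} and \ref{T:lim} for $d=2$. }Since
$V(\infty)<\infty$, estimate \eqref{apriori} gives $J(s;y)\leq C(1-s)^{2}$,
and Lemma \ref{L:lin} gives
$$\frac{q(s,t;x,y)}{m(t)}\to Y(s):=(1-s)\chi(y)-J(s;y),\qquad t\to\infty.$$
The bound for $J$ shows that $Y(s)>0$ for all $s<1$ close to 1. The function
$Y$ is non-increasing, being a limit of non-increasing functions. So $Y>0$
on $[0,1)$. Taking $s=0$, we obtain Theorem \ref{T:q}. Theorem \ref{T:lim}
follows from the identity
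\begin{equation}\label{cond}
{\sf E}_{x}\left(\left.s^{\mu(t;y)}\right|\mu(t;y)>0\right)
=1-\frac{q(s,t;x,y)}{q(t;x,y)},
\end{equation}
whose right-hand side tends to $1-Y(s)/Y(0)$. $\square$

\medskip\noindent
{\sc Proof of Theorem \ref{T:lim} for $d\neq2$. }We may assume $\lambda>0$.
Since ${\sf E}_{x}(\mu(t;y)\,|\,\mu(t;y)>0)=m(t;x,y)/q(t;x,y)$, we have to
find the limit of \eqref{cond} for
$$s=s(t):=\exp\{-\lambda\,q(t;x,y)/m(t;x,y)\}.$$
In every dimension $d\neq2$ one has $V(t)\to\infty$ and $w(t)/c\sim m(t)/V(t)$.
So \eqref{mxy} and \eqref{qxy} show that
\begin{equation}\label{theta}
\theta\to0,\qquad B\theta V(t)\to\nu\lambda,\qquad t\to\infty.
\end{equation}

Consider $R(u):=R(s(t),u)$ for $u\in[0,t]$. By \eqref{apriori} and
\eqref{theta}, $|R(u)|\leq C\theta$ and $q(s,u;\oo,y)\leq C\theta$. Lemma
\ref{L:lin} with $x=\oo$ gives
$q(s,u;\oo,y)=m(u)\big(R(u)+O(\theta\delta(u))\big)$. Therefore, by
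\eqref{h},
$$R'(u)=-h(q(s,u;\oo,y))=-Bm(u)^{2}R(u)^{2}
+\theta^{2}m(u)^{2}\big(O(\delta(u))+o(1)\big)$$
as $t\to\infty$, uniformly in $u\in(0,t]$. Since $\delta$ is bounded,
$\delta(u)\to0$ and $V(t)\to\infty$, the integral of the absolute value of
the last term over $[0,t]$ is $o(\theta^{2}V(t))=o(\theta)$. Without this
term the equation has the solution
$$R_{0}(u):=\frac{\theta}{1+B\theta V(u)},\qquad R_{0}(0)=R(0)=\theta.$$
Subtracting the two equations, we obtain
$$|R(u)-R_{0}(u)|\leq o(\theta)
+C\theta\int_{0}^{u}m(v)^{2}|R(v)-R_{0}(v)|\,dv,\qquad u\leq t.$$
Gronwall's inequality yields
$|R(t)-R_{0}(t)|\leq o(\theta)e^{C\theta V(t)}=o(\theta)$. Hence
$R(t)\sim\theta/(1+\nu\lambda)$. Applying Lemma \ref{L:lin} once more, now
with the given $x$, and using \eqref{mxy}, we conclude that
$$q(s,t;x,y)\sim\frac{\psi(x)m(t)\,\theta}{1+\nu\lambda}
\sim\frac{(1-s)m(t;x,y)}{1+\nu\lambda}
\sim\frac{\lambda}{1+\nu\lambda}\,q(t;x,y).$$
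Thus \eqref{cond} tends to $1-\lambda/(1+\nu\lambda)$. This equals
$1/(1+\lambda)$ for $\nu=1$ and $\frac13+\frac23\cdot\frac{2}{2+3\lambda}$
for $\nu=3/2$. $\square$

\end{document}
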